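\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in

\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\LL}{\mathfrak L}
\newcommand{\FF}{\mathcal F}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bu}{\mathbf U}
\newcommand{\bor}{\mathbf r}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Kirillov--Reshetikhin characters for $G_2$]{A short proof of the
Kirillov--Reshetikhin character formulas for $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
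We give a short proof of the formulas of Chari and Moura for the graded
characters of the Kirillov--Reshetikhin modules of types $G_2^{(1)}$ and
$D_4^{(3)}$. Each multiplicity space is identified with a space of
polynomials in at most five variables. After one change of variables it has
a basis of monomials, and the formulas count these monomials.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{CM1}, Chari and Moura studied graded Kirillov--Reshetikhin modules,
given by generators and relations, for the current and twisted current
algebras of classical type. In \cite{CM2} they turned to the current algebra
of $G_2$ and to the current algebra of $D_4$ twisted by triality, where
multiplicities greater than one appear. They determined the graded characters
and so confirmed conjectures of \cite{HKOTY}, \cite{HKOTT}. Their proof has
two halves. An upper bound comes from straightening monomials. The matching
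lower bound requires the construction of the smallest modules, partly by
fusion products, and a search for highest weight vectors in tensor products of
their quotients.

Li and Naoi \cite{LN} later extended the untwisted decomposition to minimal
affinizations, by an argument which uses \cite{CM2}. In the untwisted case the
multiplicities can also be reached through the fermionic formula \cite{AK},
\cite{DK}; this route depends on the $Q$--system for quantum affine algebras
and leaves a sum to be evaluated. Lee \cite{L} has derived the ungraded $G_2$
formula for the quantum modules from the $Q$--system, with the help of a
computer.

In this paper we compute the multiplicity spaces exactly, so that there are no
bounds to match. The Kirillov--Reshetikhin module is a quotient of an induced
module, and the classical description of homomorphisms out of a tensor product
shows which homomorphisms descend to the quotient. They correspond to the
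polynomials, in one or five variables, which are killed by one derivation and
by a prescribed power of another. In the five--variable cases, the kernel of
the first derivation is a polynomial ring in four variables, on which the
second is a multiple of a partial derivative. The inequalities in the
character formulas then just bound the exponent of one variable. The proof
treats the twisted and untwisted algebras together and uses only textbook Lie
theory. No structure constant has to be calculated.

The description of homomorphisms (Lemma \ref{prv}) is due to Parthasarathy,
Ranga Rao and Varadarajan \cite{PRV}; we include its short proof. The earlier
work closest to our method is that of Chari and Greenstein \cite{CG}. In
classical types, where the action factors through $\lie g\otimes\bc[t]/(t^2)$,
they realize the Kirillov--Reshetikhin modules as quotients of induced modules
and express the characters through kernels of powers of Chevalley generators.
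The idea of viewing the dual of a module as a space of functions goes back to
Feigin and Stoyanovsky \cite{FS} and is applied to multiplicity spaces in
\cite{AK}, although there the number of variables grows with the weight. The
subalgebra $\lie u$ below is the one behind the spanning sets of \cite{CM2},
and the commutator in Lemma \ref{der} has counterparts in \cite{CM2} and
\cite{LN}. Our contribution is the exact formula of Proposition \ref{mult}
for these modules, together with the change of variables which evaluates it.

Section \ref{prel} contains notation and three standard lemmas. In Section
\ref{kr} we recall the modules and state the theorem, which is proved in
Sections \ref{spaces} and \ref{count}. Section \ref{tensor}, which is not
needed for the theorem, recovers the tensor product realization obtained in
\cite{CM2} as a corollary.

\section{Preliminaries}\label{prel}

\subsection{The Lie algebra $G_2$}\label{g2}
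Let $\lie g_0=\lie n_0^-\oplus\lie h_0\oplus\lie n_0^+$ be the complex simple
Lie algebra of type $G_2$, with Chevalley generators $e_k,f_k,h_k$, $k=1,2$.
Write $Q$, $P^+$ and $R^+$ for the root lattice, the dominant integral weights
and the positive roots. The simple root $\alpha_1$ is short, so that the short
positive roots are
$$\alpha_1,\qquad \alpha_1+\alpha_2=\omega_2-\omega_1,\qquad
2\alpha_1+\alpha_2=\omega_1,$$
and the long ones are
$$\alpha_2,\qquad 3\alpha_1+\alpha_2=3\omega_1-\omega_2,\qquad
3\alpha_1+2\alpha_2=\omega_2.$$
For $\mu\in P^+$, the irreducible module $V(\mu)$ is generated by a vector
$v_\mu$ of weight $\mu$ with defining relations
$e_kv_\mu=f_k^{\mu(h_k)+1}v_\mu=0$ \cite[Theorem 21.4]{H}. Let
$v_\mu^*\in V(\mu)^*$ be the lowest weight vector with $v_\mu^*(v_\mu)=1$. By
the same theorem for the opposite Borel subalgebra, $V(\mu)^*$ is generated
as an $\lie n_0^+$--module by $v_\mu^*$, with defining relations
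\begin{equation}\label{pres}
e_k^{\mu(h_k)+1}v_\mu^*=0,\qquad k=1,2.
\end{equation}

\subsection{The current algebras}\label{cur}
Let $\lie g=\lie g_0\oplus\lie g_1\oplus\lie g_2$ be the eigenspace
decomposition of the Lie algebra of type $D_4$ under a diagram automorphism
$\sigma$ of order three. As $\lie g_0$--modules,
$\lie g_1\cong\lie g_2\cong V(\omega_1)$; the weights of this module are zero
and the short roots, each occurring once. We let
$\LL=\bigoplus_{n\ge0}\LL[n]$ stand for either of the graded Lie algebras
$$\lie g_0[t]=\bigoplus_{n\ge 0}\lie g_0\otimes t^n,\qquad
\lie g[t]^\sigma=\bigoplus_{n\ge0}\lie g_{n\bmod 3}\otimes t^n,$$
and write $\LL[n]_\gamma$ for the $\lie h_0$--weight spaces. Thus
$\LL[0]=\lie g_0$, and $\LL[n]_0\ne0$ for all $n$. If $\alpha$ is a root, then
$\LL[n]_\alpha$ is one--dimensional, except that it is zero when $\LL$ is
twisted, $\alpha$ is long and $3\nmid n$.

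\begin{lem}
Let $\alpha$ be a root and $\gamma\ne-\alpha$. If $\LL[r]_\alpha$ and
$\LL[s]_\gamma$ are non--zero, then
$[\LL[r]_\alpha,\LL[s]_\gamma]=\LL[r+s]_{\alpha+\gamma}$.
\end{lem}
\begin{proof}
We may assume that the right side is non--zero, hence one--dimensional. In the
corresponding loop algebra, $\LL[r]_\alpha$ and $\LL[-r]_{-\alpha}$ generate a
copy of $\lie{sl}_2$. The spaces $\LL[s+lr]_{\gamma+l\alpha}$, $l\in\bz$, are
the weight spaces of a finite--dimensional module for it. In such a module the
raising operator is non--zero between consecutive non--zero weight spaces.
\end{proof}

\subsection{Graded characters}
Suppose that $M=\bigoplus_{n\ge0}M[n]$ is a graded $\LL$--module with
finite--dimensional pieces. We put
$$m_{\mu,n}(M)=\dim\Hom_{\lie g_0}(M[n],V(\mu)),\qquad
\ch_t(M)=\sum_{\mu,n}m_{\mu,n}(M)\,t^n\ch(V(\mu)).$$

\subsection{A result on tensor products}\label{prv}

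\begin{lem}[\cite{PRV}]
Let $E$ be a finite--dimensional $\lie g_0$--module and $\lambda,\mu\in P^+$.
The formula $F_\phi(u)=v_\mu^*(\phi(u\otimes v_\lambda))$ defines an
isomorphism $\phi\mapsto F_\phi$,
$$\Hom_{\lie g_0}(E\otimes V(\lambda),V(\mu))\cong
\{F\in (E^*)_{\lambda-\mu}: e_k^{\mu(h_k)+1}F=0,\ k=1,2\}.$$
\end{lem}
\begin{proof}
The left side is $\Hom_{\lie g_0}(V(\lambda),\Hom(V(\mu)^*,E^*))$. Evaluation
at $v_\lambda$ identifies it with the space of $\lie n_0^+$--module maps
$V(\mu)^*\to E^*$ which raise weights by $\lambda$. By \eqref{pres},
evaluation at $v_\mu^*$ identifies that space with the right side.
\end{proof}

\subsection{Two facts about $\lie{sl}_2$}\label{sl2}

\begin{lem}
\begin{enumerate}
\item[(i)] In a finite--dimensional $\lie{sl}_2$--module, a vector of weight
$-l\le0$ is killed by $e^{l+1}$ if and only if it is killed by $f$.
\item[(ii)] The kernel of $p_1\partial_{q_1}+p_2\partial_{q_2}$ on
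$\bc[p_1,q_1,p_2,q_2]$ is the polynomial ring in $p_1$, $p_2$ and
$\Delta=p_1q_2-p_2q_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is clear for irreducible modules. In (ii), the derivation is the
lowering operator of an action of $\lie{sl}_2$. The polynomials of degree
$l_1$ in $p_1,q_1$ and $l_2$ in $p_2,q_2$ form the tensor product of the
irreducible modules with highest weights $l_1$ and $l_2$. By the
Clebsch--Gordan rule the kernel there has dimension $\min(l_1,l_2)+1$, and so
the independent elements $p_1^{l_1-l}p_2^{l_2-l}\Delta^l$,
$0\le l\le\min(l_1,l_2)$, are a basis of it.
\end{proof}

\section{The Kirillov--Reshetikhin modules}\label{kr}

\subsection{The modules}
From now on $\{i,j\}=\{1,2\}$, $m\in\bz_+$ and $\lambda=m\omega_i$.

\begin{defn}[\cite{CM2}]
Let $K_m$ be the $\LL$--module generated by a vector $v=v_{i,m}$ subject to
\begin{gather}
\lie n_0^+v=0,\qquad hv=\lambda(h)v\ \ (h\in\lie h_0),\qquad
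f_jv=f_i^{m+1}v=0,\label{r0}\\
\LL[n]_\gamma v=0\qquad(n>0,\ \gamma\in R^+\cup\{0\}),\label{r1}\\
\LL[1]_{-\alpha_i}v=0\ \text{ if }\LL=\lie g_0[t],\qquad
\LL[1]_{-\alpha_1}v=\LL[3]_{-\alpha_2}v=0\ \text{ if }\LL=\lie g[t]^\sigma.
\label{r2}
\end{gather}
It is denoted by $KR(m\omega_i)$ if $\LL=\lie g_0[t]$ and by
$KR^\sigma(m\omega_i)$ if $\LL=\lie g[t]^\sigma$.
\end{defn}

\subsection{The main theorem}\label{main}
For $\bor=(r_1,r_2,r_3,r_4)\in\bz_+^4$ put
\begin{align*}
\wt(\bor)&=(m-r_1-3r_2-3r_3)\omega_1+(r_2+r_3-r_4)\omega_2,&
\gr(\bor)&=r_1+r_2+2r_3+2r_4,\\
\wt^\sigma(\bor)&=(r_1+r_2-r_3)\omega_1+(m-r_1-r_2-r_4)\omega_2,&
\gr^\sigma(\bor)&=r_1+2r_2+2r_3+3r_4,
\end{align*}
and let
\begin{align*}
\mathcal A_1&=\{\bor\in\bz_+^4: r_4\le r_2,\ 2r_1+3r_2+3r_3\le m\},\\
\mathcal A_2^\sigma&=\{\bor\in\bz_+^4: r_3\le r_1,\ r_1+r_2+r_3+r_4\le m\}.
\end{align*}
Observe that $\wt$ is dominant on $\mathcal A_1$ and $\wt^\sigma$ is dominant
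on $\mathcal A_2^\sigma$.

\begin{thm}[Chari--Moura]
For all $m\in\bz_+$ the modules $KR(m\omega_i)$ and $KR^\sigma(m\omega_i)$ are
$\bz_+$--graded, with
\begin{align*}
\ch_t(KR(m\omega_1))&=\sum_{\bor\in\mathcal A_1}t^{\gr(\bor)}\ch(V(\wt(\bor))),\\
\ch_t(KR(m\omega_2))&=\sum_{r=0}^m t^{m-r}\ch(V(r\omega_2)),\\
\ch_t(KR^\sigma(m\omega_1))&=\sum_{r=0}^m t^{m-r}\ch(V(r\omega_1)),\\
\ch_t(KR^\sigma(m\omega_2))&=\sum_{\bor\in\mathcal A_2^\sigma}
t^{\gr^\sigma(\bor)}\ch(V(\wt^\sigma(\bor))).
\end{align*}
\end{thm}

\begin{cor}
Write $m=3m_0+m_1$ with $0\le m_1\le2$. Sending the generator to the tensor
product of the generators embeds $KR(m\omega_1)$ in
$KR(3\omega_1)^{\otimes m_0}\otimes KR(m_1\omega_1)$. In the other three cases
it embeds $K_m$ in $K_1^{\otimes m}$.
\end{cor}

For the comparison of these formulas with those conjectured in \cite{HKOTY}
and \cite{HKOTT}, see \cite[Section 2.4]{CM2}.

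\subsection{A uniform presentation}\label{rel}
Define an additive map $d:Q\to\bz$ by $d(\alpha_j)=0$ and $d(\alpha_i)=1$,
except that $d(\alpha_i)=3$ for $KR^\sigma(m\omega_2)$. The ideal
$\LL_+=\bigoplus_{n>0}\LL[n]$ is the vector space direct sum of the subalgebras
$$\lie a=\bigoplus_{n>0,\ n+d(\gamma)\ge0}\LL[n]_\gamma,\qquad
\lie u=\bigoplus_{\beta\in R^+,\ 0<n<d(\beta)}\LL[n]_{-\beta}.$$
Both are stable under $\lie h_0$, $e_j$ and $f_j$, and $\lie a$ is stable
under $e_i$ as well.

\begin{lem}
The module $K_m$ is the quotient of
$\bu(\LL)\otimes_{\bu(\lie g_0)}V(\lambda)$ by the submodule generated by
$\lie a\otimes v_\lambda$. In particular, it is $\bz_+$--graded.
\end{lem}
\begin{proof}
The relations \eqref{r0} define the induced module, and the spaces in
\eqref{r1} and \eqref{r2} lie in $\lie a$. So it is enough to prove that
$\lie av=0$. In view of \eqref{r1}, we have to show that
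$\LL[n]_{-\beta}v=0$ for $\beta\in R^+$ and $n\ge d(\beta)$.

Each space $\LL[d(\beta)]_{-\beta}$ is non--zero, because in the twisted case
$3$ divides $d(\beta)$ for long $\beta$. It kills $v$ by definition if $\beta$
is simple, and hence for all $\beta$, by Lemma \ref{cur} and induction on the
height. If $n>d(\beta)$, the same lemma gives
$\LL[n]_{-\beta}=[\LL[d(\beta)]_{-\beta},\LL[n-d(\beta)]_0]$, and this kills
$v$ too.
\end{proof}

\section{Multiplicity spaces}\label{spaces}

\subsection{}\label{mult}
Let $U=\bu(\LL_+)$, and let $J$ be the left ideal $U\lie a$. Each graded piece
$U[n]$ is a finite--dimensional $\lie g_0$--module under the adjoint action.
Put
$$\FF=\bigoplus_{n\ge0}\FF[n],\qquad \FF[n]=\{F\in U[n]^*:F(J[n])=0\}.$$
This space does not depend on $m$. Like $J$, it is stable under $\lie h_0$,
$\lie n_0^+$ and $f_j$, which act by $(xF)(u)=-F([x,u])$.

\begin{prop}
For $\mu\in P^+$ and $n\in\bz_+$ we have
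$$\Hom_{\lie g_0}(K_m[n],V(\mu))\cong
\{F\in\FF[n]_{\lambda-\mu}:\ f_jF=0,\ \ e_i^{\mu(h_i)+1}F=0\}.$$
\end{prop}
\begin{proof}
By the PBW theorem, the induced module of Lemma \ref{rel} is
$U\otimes V(\lambda)$ as a graded $\lie g_0$--module. Since
$\bu(\LL)=\bu(\lie g_0)U$, that lemma gives
$$K_m[n]=\bigl(U[n]\otimes V(\lambda)\bigr)\big/\,
\bu(\lie g_0)\bigl(J[n]\otimes v_\lambda\bigr).$$
Hence a $\lie g_0$--module map $\phi:U[n]\otimes V(\lambda)\to V(\mu)$ descends
to $K_m[n]$ if and only if $\phi(J[n]\otimes v_\lambda)=0$. This subspace of
$V(\mu)$ is $\lie n_0^+$--stable, so it is either zero or contains $v_\mu$. It
is therefore zero precisely when $v_\mu^*$ vanishes on it, that is, when
$F_\phi\in\FF[n]$. Now apply Lemma \ref{prv} with $E=U[n]$. As $F_\phi$ has
$h_j$--weight $-\mu(h_j)$, Lemma \ref{sl2}(i) lets us replace the condition
$e_j^{\mu(h_j)+1}F=0$ by $f_jF=0$.
\end{proof}

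\subsection{}\label{poly}
The comultiplication of $U$ makes $\bigoplus_nU[n]^*$ a commutative algebra on
which $\lie g_0$ acts by derivations. It maps $J$ into
$J\otimes U+U\otimes J$, and so $\FF$ is a subalgebra.

\begin{lem}
The algebra $\FF$ is isomorphic to the polynomial ring $S(\lie u^*)$,
compatibly with the grading and with the action of $\lie h_0$, $e_j$, $f_j$.
\end{lem}
\begin{proof}
By the PBW theorem $U=\bu(\lie u)\oplus J$, so the symmetrization map
$S(\lie u)\to U/J$, which sends $x^l$ to $x^l+J$ for $x\in\lie u$, is
bijective. It respects the grading and the action of $\lie h_0,e_j,f_j$. It
also respects the comultiplication, which on both sides takes $x^l$ to
$\sum_r\binom lr x^r\otimes x^{l-r}$. Now pass to graded duals.
\end{proof}

Thus $\FF$ has one variable, of weight $\beta$ and degree $n$, for each
non--zero summand $\LL[n]_{-\beta}$ of $\lie u$. As a functional on $U$, this
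variable is non--zero on that summand.

\section{Proof of the theorem}\label{count}

\subsection{The case of $KR(m\omega_2)$ and $KR^\sigma(m\omega_1)$}\label{easy}
Here $\lie u=\LL[1]_{-\omega_i}$. So $\FF[n]$ is one--dimensional of weight
$n\omega_i$, and $e_i$, $f_j$ act on it by zero. By Proposition \ref{mult},
$K_m[n]\cong V((m-n)\omega_i)$ for $n\le m$, and $K_m[n]=0$ for $n>m$, as
required.

\subsection{The case of $KR(m\omega_1)$ and $KR^\sigma(m\omega_2)$}\label{der}
We call these cases I and II. Say that an element of weight
$n_1\alpha_1+n_2\alpha_2$ and degree $n$ has type $(n_1,n_2;n)$. From the
definition of $\lie u$ we read off that $\FF=\bc[p_1,q_1,p_2,q_2,c]$, where
the variables have the following types.
$$\begin{array}{c|ccccc}
&p_1&p_2&q_1&q_2&c\\ \hline
\text{I}&(3,1;1)&(3,1;2)&(3,2;1)&(3,2;2)&(2,1;1)\\
\text{II}&(1,1;1)&(1,1;2)&(2,1;1)&(2,1;2)&(3,2;3)
\end{array}$$
In both cases $f_j$ kills $p_1$, $p_2$ and $c$, and after rescaling
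$f_jq_s=p_s$ for $s=1,2$. By Lemma \ref{sl2}(ii), its kernel on $\FF$ is the
polynomial ring
\begin{equation}\label{ker}
\ker f_j=\bc[p_1,p_2,\Delta,c],\qquad \Delta=p_1q_2-p_2q_1 .
\end{equation}
The action of $e=e_i$ is determined, up to two constants, by the types.

\begin{lem}
We have $ep_1=ep_2=eq_1=0$, and for some $a,b\in\bc$,
\begin{align*}
\mathrm{I}:&\qquad eq_2=bc^2,\qquad ec=ap_1,\qquad a\ne0,\ b\ne0;\\
\mathrm{II}:&\qquad eq_2=bp_1^2,\qquad ec=ap_1^3,\qquad b\ne0.
\end{align*}
\end{lem}
\begin{proof}
The operator $e$ preserves the degree and adds $\alpha_i$ to the weight. So
$ep_1$, $ep_2$, $eq_1$, $eq_2$, $ec$ have the types
$$\begin{array}{cccccc}
\text{I}:&(4,1;1)&(4,1;2)&(4,2;1)&(4,2;2)&(3,1;1)\\
\text{II}:&(1,2;1)&(1,2;2)&(2,2;1)&(2,2;2)&(3,3;3).
\end{array}$$
In each row there is no monomial of the first three types. The only monomials
of the last two are $c^2$, $p_1$ in case I and $p_1^2$, $p_1^3$ in case II.

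In case I we have $a\ne0$, since $c$ is non--zero on
$[e,\LL[1]_{-3\alpha_1-\alpha_2}]=\LL[1]_{-2\alpha_1-\alpha_2}$. To see that
$b\ne0$, let $x$ span $\LL[1]_{-2\alpha_1-\alpha_2}$ in case I and
$\LL[1]_{-\alpha_1-\alpha_2}$ in case II. By Lemma \ref{cur}, $y=[e,x]$ spans
$\LL[1]_{-\alpha_1-\alpha_2}$, respectively $\LL[1]_{-\alpha_1}$, and $[y,x]$
spans the summand of $\lie u$ dual to $q_2$. As $y\in\lie a$, we have
$[e,x^2]=[y,x]+2xy\equiv[y,x]$ modulo $J$. Hence
$(eq_2)(x^2)=-q_2([y,x])\ne0$.
\end{proof}

\subsection{Completion of the proof}\label{end}
Lemma \ref{der} gives $e\Delta=bp_1c^2$ in case I and $e\Delta=bp_1^3$ in case
II. We replace $\Delta$ and $c$ by the homogeneous elements
$$\text{I}:\quad z=c,\quad w=\Delta-\frac b{3a}\,c^3;\qquad\qquad
\text{II}:\quad z=\Delta,\quad w=c-\frac ab\,\Delta .$$
By \eqref{ker}, $\ker f_j$ is the polynomial ring $\bc[p_1,p_2,z,w]$. The
derivation $e$ kills $p_1$, $p_2$ and $w$, so on this ring
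$$e=ap_1\frac{\partial}{\partial z}\quad\text{(case I)},\qquad
e=bp_1^3\frac{\partial}{\partial z}\quad\text{(case II)}.$$
Consequently $e^{l+1}$ kills exactly the polynomials of degree at most $l$ in
$z$. Proposition \ref{mult} now says that \emph{$m_{\mu,n}(K_m)$ is the number
of monomials in $p_1,p_2,z,w$ of degree $n$ and weight $m\omega_i-\mu$ in which
the exponent of $z$ is at most $\mu(h_i)$.} It remains to list them.

In case I, the variables $p_1,p_2,z,w$ have degrees $1,2,1,3$ and weights
$3\omega_1-\omega_2$, $3\omega_1-\omega_2$, $\omega_1$, $3\omega_1$. Each
monomial is uniquely of the form
$$p_1^{r_2-r_4}\,p_2^{r_3}\,z^{r_1}\,w^{r_4},\qquad \bor\in\bz_+^4,\quad r_4\le r_2.$$
Its degree is $\gr(\bor)$ and its weight is $m\omega_1-\wt(\bor)$. The
condition on $z$ reads $r_1\le m-r_1-3r_2-3r_3$, that is,
$\bor\in\mathcal A_1$.

In case II, the degrees are $1,2,3,3$ and the weights are
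$\omega_2-\omega_1$, $\omega_2-\omega_1$, $\omega_2$, $\omega_2$. Each
monomial is uniquely of the form
$$p_1^{r_1-r_3}\,p_2^{r_2}\,z^{r_3}\,w^{r_4},\qquad \bor\in\bz_+^4,\quad r_3\le r_1.$$
Its degree is $\gr^\sigma(\bor)$ and its weight is
$m\omega_2-\wt^\sigma(\bor)$. The condition on $z$ reads
$r_3\le m-r_1-r_2-r_4$, that is, $\bor\in\mathcal A_2^\sigma$. This proves
Theorem \ref{main}.\hfill\qedsymbol

\section{Proof of the corollary}\label{tensor}

\subsection{}
The defining relations give maps $K_{r+s}\to K_r\otimes K_s$. Their transposes
make $\mathcal K=\bigoplus_mK_m^*$ a commutative algebra on which $\lie g_0$
acts by derivations. Let $T_m\subset K_m^*$ be the $\lie g_0$--submodule
$(K_3^*)^{m_0}K_{m_1}^*$ in case I, and $(K_1^*)^m$ otherwise. The corollary
asserts that $T_m=K_m^*$, so we must show that $T_m$ contains all lowest weight
vectors of $K_m^*$.

Define $\pi:\mathcal K\to\FF$ by $\pi(\xi)(u)=\xi(uv_{i,m})$ for
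$\xi\in K_m^*$. This is an algebra homomorphism which commutes with
$\lie n_0^+$, and $\pi(v_\mu^*\circ\phi)=F_\phi$. Give $p_1,p_2,z,w$ the levels
$3,3,2,3$ in case I and $1,1,2,1$ in case II, and give the single variable of
Section \ref{easy} the level $1$. By Section \ref{count}, $\pi$ maps the span
of the lowest weight vectors of $K_m^*$ isomorphically onto the span of the
monomials of level at most $m$. Lift each variable $F$ of level $l$ to a lowest
weight vector $\tilde F\in K_l^*$, and lift $1$ to a lowest weight vector
$\tau\in K_1^*$. The monomials in these lifts then span the lowest weight
vectors of $\mathcal K$. In the cases of Section \ref{easy} all the lifts lie
in $K_1^*$, and we are done.

\subsection{}
In cases I and II, the vectors $\tilde p_s$ have $h_j$--weight $-1$. Therefore
$$D=\tilde p_1(e_j\tilde p_2)-\tilde p_2(e_j\tilde p_1)$$
is killed by $f_1$ and $f_2$, and $\pi(D)=\Delta$. In case II this shows that
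$\tilde z=D\in T_2$. The other lifts lie in $T_1$, which settles that case.

In case I we have $T_m=K_m^*$ for $m\le3$ and $T_{3r}T_s\subset T_{3r+s}$.
Since $D=\tau^3\tilde w+\frac b{3a}\tilde z^3$ lies in $T_6$, so does
$\tilde z^3$. Every monomial in the lifts is a product of factors
$\tilde p_1,\tilde p_2,\tilde w,\tau^3,\tau\tilde z\in T_3$ and
$\tilde z^3\in T_6$ with one of $1,\tau,\tau^2,\tilde z,\tilde z^2$. So we need
only prove that $\tilde z^2\in T_4$.

By the theorem, $K_1=V(\omega_1)$ and $E=K_3[2]\cong V(\omega_2)$. The vector
$F=e_1e_2\tilde p_2$ has weight $-\omega_1$ in the adjoint representation
$E^*$, so $e_1^3F=e_2F=0$. Lemma \ref{prv} provides a map
$\phi:E\otimes K_1\to V(2\omega_1)$ with $F_\phi=F$. The image $\xi\in T_4$ of
$v_{2\omega_1}^*\circ\phi\in E^*\otimes K_1^*$ is killed by $\lie n_0^-$. As
$\LL_+$ acts on $K_1$ by zero, $\pi(\xi)=\pi(F)=e_1q_2=bz^2$. Hence
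$\xi=b\tilde z^2$, and the proof is complete.\hfill\qedsymbol

\end{document}
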